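\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{THEOREM}[section]
\newtheorem{lemma}[theorem]{LEMMA}
\newtheorem{prop}[theorem]{PROPOSITION}
\newtheorem{corollary}[theorem]{COROLLARY}
\newtheorem{assumption}[theorem]{ASSUMPTION}
\newcommand{\R}{\mathbb R}
\newcommand{\bv}{\mathbf v}
\newcommand{\hv}{\hat{\mathbf v}}
\newcommand{\mo}{\mathbf p}
\newcommand{\Hs}{\mathcal H}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\title{High-Velocity Estimates for the Scattering Operator and Aharonov-Bohm
Effect: A Short Proof by Truncation of the Free Propagator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the two high-velocity reconstruction
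formulae of Ballesteros and Weder, with their error bounds, for the
electromagnetic Schr\"odinger equation outside an obstacle in three dimensions.
The kernel of the free propagator is cut off outside a slowly expanding ball. At
speed $v$ this costs $O(v^{-2})$ over all times, and the resulting wave packet
never meets the obstacle. One Duhamel identity then yields the existence of the
wave operators, the leading term, and the next term. No homology, Coulomb gauge
or stationary phase estimate is needed. The obstacle can be any compact set, and
the second formula holds for states with two derivatives in $L^2$ instead of six.
\end{abstract}

\section{Introduction}

An electron that passes by a shielded magnet acquires a phase determined by the
flux inside it. This is the effect of Aharonov and Bohm \cite{ab}, which Tonomura
et al.\ \cite{to} observed with toroidal magnets. Ballesteros and Weder \cite{bw}
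derived it from the Schr\"odinger equation in the exterior of a finite union of
handlebodies. Their main result is an expansion of the scattering operator when
the direction $\hv$ of the velocity is fixed and the speed $v$ is large.
Reconstruction Formula I (Theorem 5.7 of \cite{bw}) says that, up to $O(1/v)$,
the scattering operator multiplies by $e^{ia}$, where $a$ is the integral of the
magnetic potential along lines parallel to $\hv$. Reconstruction Formula II
(Theorem 5.9 of \cite{bw}) computes, for short-range magnetic potentials, the
term of order $1/v$, which contains the electric potential. We prove both, as
Theorems \ref{th-I} and \ref{th-II} below.

The proof in \cite{bw} follows the time-dependent method of Enss and Weder
\cite{ew}, in the form given to it for magnetic fields by Arians \cite{ar} and
Weder \cite{we}. Its comparison state has tails that fill the exterior domain,
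and a globally well-behaved gauge is used to control them. For this purpose the
magnetic field is extended into the obstacle by means of homology and Hodge
theory, and a Coulomb potential is constructed. The estimates are proved in that
gauge, with a momentum cutoff and propagation estimates, and are then carried to
the other gauges. The second formula requires an additional interpolation lemma
and six derivatives of the states.

Our proof removes the tails. We multiply the kernel of $e^{-itH_0}$ by a cutoff
to $|x-y|\le\delta(1+v|t|)$. The result is an explicit Fourier multiplier, and
the mean value theorem shows that it solves the free equation with an error whose
integral over all times is $O(v^{-2})$ (Lemma \ref{lem-U}). After a boost, the
truncated packet stays in two narrow cones that avoid the obstacle. In each cone,
integration along rays removes the component of the magnetic potential along
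$\hv$, and with it the only term of the interaction that grows with $v$. What
remains depends only on the magnetic field and the electric potential, and it is
integrable along the trajectory. The whole expansion is read off from the
resulting identity (\ref{duhamel}).

The argument uses only that the obstacle is compact, and that the states have two
derivatives in $L^2$. The topological work in \cite{bw} also shows that there are
potentials with prescribed field and fluxes. That is a separate statement, which
we neither use nor reprove, since the two formulae concern a given potential.

Section 2 describes the cones, Section 3 the change of gauge in them, and Section
4 its effect on the Hamiltonian. In Section 5 we truncate the propagator,
construct the wave operators and prove the two formulae. Section 6 deduces the
Aharonov-Bohm phase shift.

Several ingredients are known. The phases obtained by integrating along rays, and
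the identity (\ref{grad}), are used in \cite{ar,we,bw}. Nicoleau \cite{ni} uses
such phases in Isozaki-Kitada modifiers, and obtains high-energy expansions under
stronger smoothness hypotheses. For modifiers that act in position space see
\cite{dg}. Our existence proof combines Cook's argument \cite{co} with Dollard's
factorization of the free evolution \cite{do}. That ordinary wave operators exist
for long-range transversal potentials goes back to Loss and Thaller \cite{lt};
see also \cite{ju}. The algebra that leads from the wave operators to the
scattering operator is that of \cite{bw}. The later papers \cite{bw2,bw3} build
on the proof in \cite{bw}. Eskin \cite{es} gives a simple proof of the
Aharonov-Bohm effect by geometric optics on short time intervals, which does not
estimate the scattering operator. Cutting off a kernel is a familiar device, but
we do not know of an earlier use of it for these estimates.

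We close with the notation. We write $\mo=-i\nabla$ and $H_0=\mo^2/2m$, with
$m>0$. The norm and the scalar product of $L^2(\R^3)$ are $\|\cdot\|$ and
$(\cdot,\cdot)$, the latter linear in the first entry. The Sobolev spaces are
$\Hs_k$, with $\|\phi\|_{\Hs_2}=\|(1+\mo^2)\phi\|$, and $\Hs_{1,0}(O)$ is the
closure of $C_0^\infty(O)$ in $\Hs_1$. For $\bv\in\R^3\setminus\{0\}$ we set
\[
v=|\bv|,\quad \hv=\bv/v,\quad x_\parallel=x\cdot\hv,\quad
x_\perp=x-x_\parallel\hv,\quad \phi_{\bv}=e^{im\bv\cdot x}\phi .
\]
Derivatives are taken in the sense of distributions. Constants $C,c>0$ may depend
on $m$, the obstacle, the potentials, $\hv$ and the set $\Lambda_0$ introduced
below. They never depend on $v$, on time, or on the states.

\section{The Obstacle}

\begin{assumption}\label{ass-K}
The obstacle $K$ is a compact subset of $\R^3$. Its complement is denoted by
$\Lambda$.
\end{assumption}

For a unit vector $\hv$ define
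\[
\Omega_\pm=\{x:\ x\pm\tau\hv\in\Lambda\ \text{for all }\tau\ge0\},\qquad
\Lambda_{\hv}=\Omega_+\cap\Omega_- .
\]
These sets are open, because $K\mp[0,\infty)\hv$ is closed. Let $\Lambda_0$ be a
compact subset of $\Lambda_{\hv}$, and take $r_0$ with
$K\cup\Lambda_0\subset\{|x|<r_0\}$. Our asymptotic states belong to
\[
X=\{\phi\in\Hs_2(\R^3):\ \supp\phi\subset\Lambda_0\}.
\]
At time $t=s/v$ the truncated packet will be supported in the compact set
\[
D_s=\{x:\ \dist(x,\Lambda_0+s\hv)\le\delta(1+|s|)\},
\]
where $\delta$ is fixed by the next lemma.

\begin{lemma}\label{lem-D}
There is a $\delta\in(0,1/2]$ such that, for $\pm s\ge0$, we have
$D_s\subset\Omega_\pm$ and
\begin{equation}\label{cone}
1+|x\pm\tau\hv|\ge c\,(1+|s|+\tau),\qquad x\in D_s,\ \tau\ge0 .
\end{equation}
\end{lemma}

\begin{proof}
The distance from $K$ to $\Lambda_0+s\hv$ is positive, continuous in $s$, and at
least $|s|-2r_0$. For small $\delta$ it therefore exceeds $\delta(1+|s|)$ for all
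$s$, and then $D_s\subset\Lambda$. On $D_s$ we have $|x|\ge|s|/2-r_0-1/2$, so
$1+|x|\ge c(1+|s|)$. Both claims now follow from the inclusion
$D_s\pm\tau\hv\subset D_{s\pm\tau}$, valid for $\pm s\ge0$ and $\tau\ge0$.
\end{proof}

\section{The Magnetic Field and the Magnetic Potential}

\begin{assumption}\label{ass-A}
The magnetic potential $A:\Lambda\to\R^3$ is continuous, and
\begin{equation}\label{A}
|A(x)|\le \frac{C}{1+|x|},\qquad
\kappa(r):=\sup_{x\in\Lambda,\ |x|\ge r}\frac{|x\cdot A(x)|}{|x|}
\in L^1(0,\infty).
\end{equation}
The field $B=\curl A$ and its curl are functions on $\Lambda$ and, for some
$\mu>2$,
\begin{equation}\label{B}
|B(x)|+|\curl B(x)|\le C(1+|x|)^{-\mu}.
\end{equation}
\end{assumption}

We call $A$ \emph{short-range} if $|A(x)|\le C(1+|x|)^{-1-\varepsilon}$ for some
$\varepsilon>0$. Under the hypotheses of \cite{bw}, every potential in the class
$\mathcal A_{\Phi,2\pi}(B)$ of that paper satisfies Assumption \ref{ass-A} by
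definition, whatever the flux $\Phi$. The class
$\mathcal A_{\Phi,2\pi,\mathrm{SR}}(B)$ consists of its short-range members.

For $x\in\Omega_\pm$ let
\[
L_\pm(x)=\int_0^{\pm\infty}\hv\cdot A(x+\tau\hv)\,d\tau,\qquad
\eta_\pm(x)=\int_0^{\pm\infty}\hv\times B(x+\tau\hv)\,d\tau,
\]
and for $x\in\Lambda_{\hv}$ let
\begin{equation}\label{a}
a(x)=L_+(x)-L_-(x)=\int_{-\infty}^{\infty}\hv\cdot A(x+\tau\hv)\,d\tau .
\end{equation}
We put $L_\pm=0$ outside $\Omega_\pm$, so that $e^{-iL_\pm}$ is unitary on
$L^2(\R^3)$.

\begin{lemma}\label{lem-L}
Suppose that Assumptions \ref{ass-K} and \ref{ass-A} hold.
\begin{enumerate}
\item[(i)] In $\Omega_\pm$ the function $L_\pm$ is locally Lipschitz, $\eta_\pm$
and $\dive\eta_\pm$ are locally bounded, and
\begin{equation}\label{grad}
A+\nabla L_\pm=\eta_\pm,\qquad \hv\cdot\eta_\pm=0 .
\end{equation}
Moreover,
\begin{equation}\label{eta}
|\eta_\pm|+|\dive\eta_\pm|\le C(1+|s|)^{1-\mu}\quad\text{on }D_s,\quad\pm s\ge0 .
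\end{equation}
\item[(ii)] Multiplication by $e^{ia}$ and by $e^{-ia}$ is bounded on $X$ in the
norm of $\Hs_2$.
\item[(iii)] For almost every $p$ with $p_\parallel>0$ the limit
$\ell_\pm(p)=\lim_{r\to\infty}L_\pm(\pm rp)$ exists, and
$|\ell_\pm(p)|\le C|p_\perp|/p_\parallel$. If $A$ is short-range, then
$\ell_\pm=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Since $x_\parallel\,\hv\cdot A=x\cdot A-x_\perp\cdot A$ and
$|x|\le|x_\parallel|+|x_\perp|$, (\ref{A}) gives
\begin{equation}\label{vA}
|\hv\cdot A(x)|\le\kappa(|x_\parallel|)+C|x_\perp|/x_\parallel^2,
\qquad |x_\parallel|\ge r_0 .
\end{equation}
Hence the integral defining $L_\pm$ converges locally uniformly. Integrating
$\nabla(\hv\cdot A)=\hv\times B+(\hv\cdot\nabla)A$ along $\hv$ we get, in
$\Omega_\pm$ and for $\pm T>0$,
\[
\nabla\int_0^T\hv\cdot A(x+\tau\hv)\,d\tau
=\int_0^T\hv\times B(x+\tau\hv)\,d\tau+A(x+T\hv)-A(x).
\]
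The limit $T\to\pm\infty$ is the first identity in (\ref{grad}), and the second
is clear. As $\dive(\hv\times B)=-\hv\cdot\curl B$, (\ref{B}) gives
\begin{equation}\label{eta2}
|\eta_\pm(x)|+|\dive\eta_\pm(x)|\le C\int_0^\infty(1+|x\pm\tau\hv|)^{-\mu}\,d\tau .
\end{equation}
This proves the local bounds and, by (\ref{grad}), the Lipschitz property. With
(\ref{cone}) it also proves (\ref{eta}).

(ii) By (i), $\nabla a=\eta_+-\eta_-$ and $\Delta a$ are bounded near
$\Lambda_0$. So the $L^2$ norm of
\[
\Delta(e^{\pm ia}\phi)=e^{\pm ia}\big(\Delta\phi\pm2i\nabla a\cdot\nabla\phi
\pm i(\Delta a)\phi-|\nabla a|^2\phi\big)
\]
is at most $C\|\phi\|_{\Hs_2}$.

(iii) By (\ref{grad}) and Fubini's theorem, for almost every $p$ with
$p_\parallel>0$ and almost every large $r$,
\[
\frac{d}{dr}L_\pm(\pm rp)=\pm p\cdot(\eta_\pm-A)(\pm rp).
\]
By (\ref{eta2}) and (\ref{A}) the right side is bounded by
$C_p\,r^{1-\mu}+|p|\kappa(r|p|)$, which is integrable at infinity. Thus the limit
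exists. Integration of (\ref{vA}) gives
$|L_\pm(\pm rp)|\le\int_{rp_\parallel}^\infty\kappa+C|p_\perp|/p_\parallel$,
which proves the bound. If $A$ is short-range, then
$L_\pm(\pm rp)=O(r^{-\varepsilon})$.
\end{proof}

\section{The Hamiltonian}

\begin{assumption}\label{ass-V}
The electric potential $V$ is a real function on $\Lambda$. Its extension by zero
to $\R^3$ is $\Delta$-bounded with relative bound zero and, for some $\alpha>1$,
\begin{equation}\label{V}
\|\mathbf 1_{\{|x|\ge r\}}V(1-\Delta)^{-1}\|\le C(1+r)^{-\alpha},\qquad r\ge0 .
\end{equation}
\end{assumption}

This is the hypothesis on $V$ in \cite{bw}. From now on Assumptions \ref{ass-K},
\ref{ass-A} and \ref{ass-V} are in force, and we write
\[
\beta=\min(\mu-1,\alpha)>1 .
\]
Since $A$ is bounded and $V$ is form-bounded with relative bound zero, the form
\[
h(f,g)=\frac1{2m}\big((\mo-A)f,(\mo-A)g\big)+\int Vf\bar g\,dx,\qquad
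f,g\in\Hs_{1,0}(\Lambda),
\]
is closed and semibounded \cite[Theorems X.17 and X.18]{rs}. The Hamiltonian
$H=H(A,V)$ is the corresponding self-adjoint operator in $L^2(\Lambda)$. We view
$L^2(\Lambda)$ as a subspace of $L^2(\R^3)$, with orthogonal projection $J$.

On functions in $\Hs_2(\R^3)$ with compact support in $\Omega_\pm$ we define the
symmetric operators
\[
\Xi_\pm=\frac1{2m}\big(-\mo\cdot\eta_\pm-\eta_\pm\cdot\mo+\eta_\pm^2\big),
\qquad Q_\pm=\Xi_\pm+V .
\]
We write $\Xi_\pm(s)$ and $Q_\pm(s)$ when the coefficients are evaluated at
$x+s\hv$ instead of $x$.

\begin{lemma}\label{lem-H}
Let $\pm s\ge0$, and let $f\in\Hs_2(\R^3)$ be supported in $D_s$. Then
$e^{-iL_\pm}f\in D(H)$,
\begin{equation}\label{HL}
He^{-iL_\pm}f=e^{-iL_\pm}(H_0+Q_\pm)f,
\end{equation}
and
\begin{equation}\label{Q}
\|Q_\pm f\|\le\|\Xi_\pm f\|+\|Vf\|\le C(1+|s|)^{-\beta}\|f\|_{\Hs_2}.
\end{equation}
\end{lemma}

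\begin{proof}
We have $2m\,\Xi_\pm f=-2\eta_\pm\cdot\mo f+(i\dive\eta_\pm+\eta_\pm^2)f$. So
(\ref{Q}) follows from (\ref{eta}), and from (\ref{V}) with $r=\min_{D_s}|x|$ and
(\ref{cone}).

By Lemma \ref{lem-L}(i), $e^{-iL_\pm}f\in\Hs_{1,0}(\Lambda)$, and
$(\mo-A)e^{-iL_\pm}=e^{-iL_\pm}(\mo-\eta_\pm)$ on functions that are locally
$\Hs_1$ in $\Omega_\pm$. The field $(\mo-\eta_\pm)f$ has compact support in
$\Omega_\pm$ and its divergence is in $L^2$. For $g\in C_0^\infty(\Lambda)$ we
may therefore integrate by parts:
\[
h(e^{-iL_\pm}f,g)
=\frac1{2m}\big((\mo-\eta_\pm)f,(\mo-\eta_\pm)e^{iL_\pm}g\big)+(Vf,e^{iL_\pm}g)
=\big(e^{-iL_\pm}(H_0+Q_\pm)f,g\big).
\]
Since $C_0^\infty(\Lambda)$ is a form core, $e^{-iL_\pm}f\in D(H)$ and (\ref{HL})
holds.
\end{proof}

\section{Scattering}

The wave operators and the scattering operator are
\[
W_\pm=\operatorname*{s-lim}_{t\to\pm\infty}e^{itH}Je^{-itH_0},\qquad
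S=W_+^*W_- .
\]
The existence of the limits is proved in Proposition \ref{prop-W}.

Fix an even real function $\chi\in C_0^\infty(\{|x|<1\})$ that equals $1$ near
the origin, and let $\rho=\rho(t)=\delta(1+v|t|)$. The \emph{truncated
propagator} is defined by $U(0)=I$ and
\begin{equation}\label{U}
U(t)\phi(x)=\Big(\frac{m}{2\pi it}\Big)^{3/2}\int
\chi\Big(\frac{x-y}{\rho(t)}\Big)\,e^{im|x-y|^2/2t}\,\phi(y)\,dy,\qquad t\ne0 .
\end{equation}
Without the factor $\chi$ this would be $e^{-itH_0}\phi$. With it, $U(t)\phi$ is
supported within distance $\rho(t)$ of $\supp\phi$.

\begin{lemma}[Truncated Propagator]\label{lem-U}
For every $v>0$ we have $U(t)=e^{-itH_0}M_t(\mo)$, where $M_t(p)$ is $C^1$ in
$t$,
\begin{equation}\label{M}
M_0=1,\qquad |M_t(p)|\le C,\qquad
\lim_{t\to\pm\infty}M_t(p)=\chi\Big(\frac{p}{m\delta v}\Big),
\end{equation}
and the time derivative satisfies
\begin{equation}\label{Mdot}
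|\dot M_t(p)|\le \frac{C\,(1+p^2)}{v\,(1+v|t|)^2}.
\end{equation}
\end{lemma}

\begin{proof}
Write $\chi(x)=\int e^{ik\cdot x}\tilde\chi(k)\,dk$, with $\tilde\chi$ a Schwartz
function. Then
\[
U(t)=\int\tilde\chi(k)\,e^{ik\cdot x/\rho}e^{-itH_0}e^{-ik\cdot x/\rho}\,dk
=\int\tilde\chi(k)\,e^{-it(\mo-k/\rho)^2/2m}\,dk .
\]
Expanding the square, we find $U(t)=e^{-itH_0}M_t(\mo)$ with
\[
M_t(p)=\Gamma(z(t)),\qquad
z(t)=\Big(\frac{tp}{m\rho},\frac{t}{2m\rho^2}\Big),\qquad
\Gamma(\xi,\sigma)=\int\tilde\chi(k)\,e^{ik\cdot\xi-i\sigma k^2}\,dk .
\]
The function $\Gamma$ is bounded, with all its derivatives, and
$\Gamma(\xi,0)=\chi(\xi)$. This gives (\ref{M}). Also
$\partial_\sigma\Gamma(\xi,0)=i\Delta\chi(\xi)$. As $\chi$ is constant near the
origin, the full gradient of $\Gamma$ vanishes at $(0,0)$, and so
$|\nabla\Gamma(z)|\le C|z|$. Finally, $\rho\ge\delta$ and
\[
\frac{|t|}{\rho}\le\frac1{\delta v},\qquad
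\frac{d}{dt}\frac t\rho=\frac{\delta}{\rho^2},\qquad
\frac{d}{dt}\frac t{\rho^2}=\frac{\delta(1-v|t|)}{\rho^3}.
\]
Hence $|z|\le C(1+|p|)/v$ and $|\dot z|\le C(1+|p|)/\rho^2$, and
$|\dot M_t|\le C|z||\dot z|$ gives (\ref{Mdot}).
\end{proof}

In particular $\|U(t)\phi\|_{\Hs_2}\le C\|\phi\|_{\Hs_2}$. Since
$|e^{-itp^2/2m}-1|\le|t|p^2/2m$, the lemma also gives
\begin{equation}\label{U-1}
\|U(t)\phi-\phi\|\le C\min(1,|t|)\,\|\phi\|_{\Hs_2},\qquad v\ge1 .
\end{equation}

Next we boost the packet. The unitary operators
$G_tf(x)=e^{im\bv\cdot x-imv^2t/2}f(x-\bv t)$ satisfy the Galilean identity
$G_te^{-itH_0}=e^{-itH_0}e^{im\bv\cdot x}$. For $\pm t\ge0$ let
\[
Z_\pm(t)=e^{itH}Je^{-iL_\pm}G_t .
\]
This is a contraction. It preserves the scalar products of functions supported in
$D_{vt}-\bv t$, because $D_{vt}\subset\Lambda$. If $\phi\in X$, then both $\phi$
and $U(t)\phi$ are supported in that set. Hence, translating (\ref{Q}),
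\begin{equation}\label{QU}
\|Q_\pm(vt)\phi\|+\|Q_\pm(vt)U(t)\phi\|\le C(1+v|t|)^{-\beta}\|\phi\|_{\Hs_2},
\qquad\pm t\ge0 .
\end{equation}

\begin{lemma}[Duhamel Identity]\label{lem-Y}
For $v>0$ and $\phi\in X$ the limit
$Y_\pm\phi=\lim_{t\to\pm\infty}Z_\pm(t)U(t)\phi$ exists. Uniformly in
$\pm t\ge0$ we have, in the norm of $L^2$,
\begin{equation}\label{duhamel}
Z_\pm(t)U(t)\phi=e^{-iL_\pm}\phi_{\bv}
+i\int_0^tZ_\pm(\tau)Q_\pm(v\tau)U(\tau)\phi\,d\tau
+O\big(v^{-2}\|\phi\|_{\Hs_2}\big),
\end{equation}
and, if $v\ge1$,
\begin{equation}\label{ZU}
\|Z_\pm(t)U(t)\phi-e^{-iL_\pm}\phi_{\bv}\|\le\frac Cv\,\|\phi\|_{\Hs_2}.
\end{equation}
\end{lemma}

\begin{proof}
The function $f(t)=G_tU(t)\phi=e^{-itH_0}e^{im\bv\cdot x}M_t(\mo)\phi$ is
supported in $D_{vt}$. By Lemma \ref{lem-U} and dominated convergence it is
continuous in $\Hs_2$ and $C^1$ in $L^2$, with
$\dot f=-iH_0f+G_te^{-itH_0}\dot M_t(\mo)\phi$. Since $\bv\cdot\eta_\pm=0$, the
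operator $Q_\pm$ commutes with $e^{im\bv\cdot x}$, and so
$Q_\pm G_t=G_tQ_\pm(vt)$. By (\ref{HL}), therefore,
\[
\frac d{dt}Z_\pm(t)U(t)\phi=\frac d{dt}e^{itH}Je^{-iL_\pm}f(t)
=iZ_\pm(t)Q_\pm(vt)U(t)\phi+Z_\pm(t)e^{-itH_0}\dot M_t(\mo)\phi .
\]
Both terms are continuous in $t$. By (\ref{QU}) and (\ref{Mdot}), the integrals
of their norms over $\pm t\ge0$ are at most $Cv^{-1}\|\phi\|_{\Hs_2}$ and
$Cv^{-2}\|\phi\|_{\Hs_2}$, respectively. All the claims follow by integration.
\end{proof}

To relate $Y_\pm$ to the wave operators, define
\[
g_\pm(p)=\chi\Big(\frac p{m\delta v}\Big)\,e^{-i\ell_\pm(p+m\bv)},
\]
understood to be zero where the first factor vanishes. On the support of that
factor $(p+m\bv)_\parallel\ge mv/2$. So by Lemma \ref{lem-L}(iii), and because
$\chi=1$ near the origin, for almost all $p$,
\begin{equation}\label{g}
|g_\pm(p)-1|\le C|p|/v,\qquad\text{and}\qquad
|g_\pm(p)-1|\le Cp^2/v^2\ \text{ if $A$ is short-range}.
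\end{equation}

\begin{prop}\label{prop-W}
The limits $W_\pm$ exist and are isometries. For $v>0$ and $\phi\in X$,
\begin{equation}\label{WY}
W_\pm\,e^{im\bv\cdot x}g_\pm(\mo)\phi=Y_\pm\phi .
\end{equation}
\end{prop}

\begin{proof}
For a bounded measurable function $b$, the formula for the free kernel gives
\[
e^{itH_0}\,b(x)\,e^{-itH_0}=e^{-imx^2/2t}\,b(t\mo/m)\,e^{imx^2/2t}.
\]
The outer factors on the right tend strongly to $I$ as $t\to\pm\infty$. Hence, if
$b(tp/m)\to b_\pm(p)$ for almost every $p$ in the support of the Fourier
transform $\hat\psi$, dominated convergence gives
\begin{equation}\label{dollard}
e^{itH_0}\,b(x)\,e^{-itH_0}\psi\to b_\pm(\mo)\psi,\qquad t\to\pm\infty .
\end{equation}
Now write
\[
Z_\pm(t)U(t)\phi=e^{itH}Je^{-itH_0}
\Big[e^{itH_0}e^{-iL_\pm}e^{-itH_0}\,e^{im\bv\cdot x}M_t(\mo)\phi\Big].
\]
By (\ref{M}), Lemma \ref{lem-L}(iii) and (\ref{dollard}) with $b=e^{-iL_\pm}$,
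the bracket tends to $e^{im\bv\cdot x}g_\pm(\mo)\phi$. Since $e^{itH}Je^{-itH_0}$
is a contraction, the limit defining $W_\pm$ exists on this vector, and
(\ref{WY}) holds.

The vectors on which that limit exists form a closed subspace. Let $\psi$ be
orthogonal to it. Given any $\bv\ne0$, take for $\Lambda_0$ a closed ball in
$\Lambda_{\hv}$, which is possible because $K$ is bounded. By what we have just
proved, the function $\overline{g_\pm}(\mo)e^{-im\bv\cdot x}\psi$ is orthogonal
to $X$, so it vanishes inside the ball. Its Fourier transform has compact
support, so it is real analytic and vanishes everywhere. As $|g_\pm|=1$ near the
origin, $\hat\psi=0$ almost everywhere near $m\bv$. Since $\bv\neq0$ is
arbitrary, $\psi=0$. Thus $W_\pm$ exist on all of $L^2(\R^3)$.

Finally, (\ref{dollard}) with $b=\mathbf 1_K$ gives
$\|(I-J)e^{-itH_0}\psi\|\to0$ for all $\psi$, so $W_\pm$ are isometries.
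\end{proof}

\subsection{High-Velocity Estimates I. The Leading Term}

For $\phi\in X$ let
\[
\mathcal R_\pm\phi=W_\pm\phi_{\bv}-e^{-iL_\pm}\phi_{\bv}.
\]
By (\ref{WY}), $\|W_\pm\phi_{\bv}-Y_\pm\phi\|=\|(1-g_\pm(\mo))\phi\|$. So
(\ref{g}) and the limit $t\to\pm\infty$ in (\ref{ZU}) give
\begin{equation}\label{R1}
\|\mathcal R_\pm\phi\|\le\frac Cv\,\|\phi\|_{\Hs_2}.
\end{equation}
For $v<1$ this bound is trivial, since $\|\mathcal R_\pm\phi\|\le2\|\phi\|$.

\begin{theorem}[Reconstruction Formula I]\label{th-I}
Let Assumptions \ref{ass-K}, \ref{ass-A} and \ref{ass-V} hold. For each unit
vector $\hv$ and each compact $\Lambda_0\subset\Lambda_{\hv}$ there is a constant
$C$ such that, with $a$ as in (\ref{a}),
\begin{align*}
\big\|\big(e^{-im\bv\cdot x}\,S\,e^{im\bv\cdot x}-e^{ia}\big)\phi\big\|
&\le\frac Cv\,\|\phi\|_{\Hs_2},\\
\big\|\big(e^{-im\bv\cdot x}\,S^*e^{im\bv\cdot x}-e^{-ia}\big)\phi\big\|
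&\le\frac Cv\,\|\phi\|_{\Hs_2},
\end{align*}
for all $\bv=v\hv$, $v>0$, and all $\phi\in\Hs_2(\R^3)$ supported in $\Lambda_0$.
\end{theorem}

\begin{proof}
We have $W_\pm^*W_\pm=I$, and $e^{-iL_+}e^{ia}=e^{-iL_-}$ on $\Lambda_0$.
Therefore
\begin{align*}
(S-e^{ia})\phi_{\bv}&=W_+^*\big(\mathcal R_-\phi-\mathcal R_+(e^{ia}\phi)\big),\\
(S^*-e^{-ia})\phi_{\bv}&=W_-^*\big(\mathcal R_+\phi-\mathcal R_-(e^{-ia}\phi)\big).
\end{align*}
Apply (\ref{R1}) and Lemma \ref{lem-L}(ii).
\end{proof}

\subsection{High-Velocity Estimates II. The Next Term}

Recall that $\beta=\min(\mu-1,\alpha)$, and set
\[
E(v)=\begin{cases}
v^{1-\beta},&\beta<2,\\
v^{-1}\ln(2+v),&\beta=2,\\
v^{-1},&\beta>2 .
\end{cases}
\]

\begin{theorem}[Reconstruction Formula II]\label{th-II}
In the situation of Theorem \ref{th-I}, let $A$ be short-range. Then, for all
$v>0$ and all $\phi,\psi\in\Hs_2(\R^3)$ supported in $\Lambda_0$,
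\begin{equation}\label{II}
\begin{split}
v\big((S-e^{ia})\phi_{\bv},\psi_{\bv}\big)
={}&-i\int_{-\infty}^{\infty}\big(e^{ia}V(x+s\hv)\phi,\psi\big)\,ds
-i\int_{-\infty}^0\big(e^{ia}\,\Xi_-(s)\phi,\psi\big)\,ds\\
&-i\int_0^\infty\big(\Xi_+(s)e^{ia}\phi,\psi\big)\,ds+R(\bv,\phi,\psi),
\end{split}
\end{equation}
where $|R(\bv,\phi,\psi)|\le C\,E(v)\,\|\phi\|_{\Hs_2}\|\psi\|_{\Hs_2}$.
\end{theorem}

The operators $\Xi_\pm(s)$ are written $\Xi_\eta(x+s\hv,\pm\infty)$ in \cite{bw}.
The three rates are those of \cite{bw}, where the norms are taken in $\Hs_6$. We
write $\ln(2+v)$ in place of $|\ln v|$ only so that the bound also holds near
$v=1$.

\begin{proof}
Normalize $\|\phi\|_{\Hs_2}=\|\psi\|_{\Hs_2}=1$. By (\ref{Q}) and Lemma
\ref{lem-L}(ii), the integrals in (\ref{II}) converge absolutely and are bounded
by $C$. This settles the case $v<1$. Let $v\ge1$, so that $1/v\le E(v)$. We claim
that
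\begin{equation}\label{claim}
v\big(\mathcal R_\pm\phi,e^{-iL_\pm}\psi_{\bv}\big)
=i\int_0^{\pm\infty}\big(Q_\pm(s)\phi,\psi\big)\,ds+O(E(v)).
\end{equation}
By (\ref{WY}), the second bound in (\ref{g}), and the limit $t\to\pm\infty$ in
(\ref{duhamel}),
\[
\mathcal R_\pm\phi=i\int_0^{\pm\infty}Z_\pm(t)Q_\pm(vt)U(t)\phi\,dt+O(v^{-2}).
\]
Take the scalar product with $e^{-iL_\pm}\psi_{\bv}$, and under the integral
replace this vector by $Z_\pm(t)U(t)\psi$. By (\ref{ZU}) and (\ref{QU}) the error
is $O(v^{-2})$. The two factors $Z_\pm(t)$ then cancel, since they act on
functions supported in $D_{vt}-\bv t$. With $s=vt$ we obtain
\[
v\big(\mathcal R_\pm\phi,e^{-iL_\pm}\psi_{\bv}\big)
=i\int_0^{\pm\infty}\big(Q_\pm(s)U(s/v)\phi,U(s/v)\psi\big)\,ds+O(1/v).
\]
Abbreviate $Q=Q_\pm(s)$ and $U=U(s/v)$. Because $Q$ is symmetric,
\[
(QU\phi,U\psi)-(Q\phi,\psi)=(QU\phi,U\psi-\psi)+(U\phi-\phi,Q\psi).
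\]
By (\ref{QU}) and (\ref{U-1}), the integral of the absolute value of this
difference is at most
\[
C\int_0^\infty\frac{\min(1,s/v)}{(1+s)^{\beta}}\,ds
\le\frac Cv\int_0^v(1+s)^{1-\beta}\,ds+Cv^{1-\beta}\le C\,E(v).
\]
This proves (\ref{claim}).

Now expand $(S\phi_{\bv},\psi_{\bv})=(W_-\phi_{\bv},W_+\psi_{\bv})$ and use
$a=L_+-L_-$:
\[
\big((S-e^{ia})\phi_{\bv},\psi_{\bv}\big)
=\big(\mathcal R_-\phi,e^{-iL_-}(e^{-ia}\psi)_{\bv}\big)
+\overline{\big(\mathcal R_+\psi,e^{-iL_+}(e^{ia}\phi)_{\bv}\big)}
+(\mathcal R_-\phi,\mathcal R_+\psi).
\]
The last term is $O(v^{-2})$ by (\ref{R1}). Lemma \ref{lem-L}(ii) allows us to
apply (\ref{claim}) to the other two. Using the symmetry of $Q_+(s)$ we get
\[
v\big((S-e^{ia})\phi_{\bv},\psi_{\bv}\big)
=-i\int_{-\infty}^0\big(e^{ia}Q_-(s)\phi,\psi\big)\,ds
-i\int_0^\infty\big(Q_+(s)e^{ia}\phi,\psi\big)\,ds+O(E(v)).
\]
As $Q_\pm(s)=\Xi_\pm(s)+V(x+s\hv)$, this is (\ref{II}).
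\end{proof}

\section{The Aharonov-Bohm Effect}

The inverse scattering results in Sections 6 and 7 of \cite{bw} are derived there
from the two formulae above. We record only the phase shift (compare Theorem 7.11
of \cite{bw}).

Suppose that $B=0$ in $\Lambda$, and let $x\in\Lambda_{\hv}$. If the line
$x+\R\hv$ meets the ball $|y|<r_0$, orient the chord along $\hv$ and close it by
an arc on the sphere $|y|=r_0$. Let $F(x)$ be the circulation of $A$ around this
loop, that is, the magnetic flux it encloses. If the line misses the ball, let
$F(x)=0$.

\begin{corollary}
In the situation of Theorem \ref{th-I}, let $B=0$. Then $F$ is locally constant
in $\Lambda_{\hv}$, and there is a real number $a_0$, independent of $x$, such
that
\[
\|S\phi_{\bv}-e^{ia_0}e^{iF}\phi_{\bv}\|\le\frac Cv\,\|\phi\|_{\Hs_2},
\qquad\phi\in X .
\]
If $A$ is short-range, then $a_0=0$.
\end{corollary}

\begin{proof}
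The exterior of a ball is simply connected, so $A=\nabla\Theta$ in a neighborhood
of $\{|y|\ge r_0\}$, with $\Theta\in C^1$. By (\ref{vA}) the limits
$\Theta_\pm=\lim_{\tau\to\pm\infty}\Theta(x+\tau\hv)$ exist. They do not depend
on $x$, because $A$ tends to zero at infinity. Computing the integrals of $A$
over the two outer rays and over the arc in terms of $\Theta$, we find $a=a_0+F$
with $a_0=\Theta_+-\Theta_-$. Hence $\nabla F=\eta_+-\eta_-=0$, and the estimate
is Theorem \ref{th-I}. Finally, $a_0$ is the limit of the integrals of $A$ over
large semicircles from $-r\hv$ to $r\hv$. For short-range $A$ these are
$O(r^{-\varepsilon})$.
\end{proof}

For a toroidal magnet with axis $\hv$, $F$ vanishes on the lines that pass
outside the torus. On the lines through the hole it equals the flux across a
suitably oriented section of the magnet. This is the relative phase measured in
\cite{to}.

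\end{document}
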